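\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\op}{o_{\prob}}
\newcommand{\GN}{{\cal G}_N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\avg}{avg}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\title{Distances in random graphs with dependent edges\\ and finite variance degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random graphs on $N$ nodes whose degrees have a bounded moment of some order above two. The edges may depend on each other in any way, subject to one condition: rewiring two edges changes the probability of the graph by at most a constant factor. Examples are the configuration model, degree-corrected block models, exponential random graphs with a Lipschitz Hamiltonian, and the random-cluster model on any of these, at every temperature.

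We prove that whenever such a graph has a giant component, the distance between two uniform nodes obeys the limit law found by van der Hofstad, Hooghiemstra and Van Mieghem for the configuration model. The distance is $\log_\nu N$ up to tight fluctuations, whose law is an explicit mixture of discretized Gumbel laws. If the graph has a local limit, then this limit determines $\nu$ and the shape of the law. The local limit need not be a branching process, and none is used in the proof.
\end{abstract}

\section{Introduction}

In most large networks, from the Internet to collaboration networks, two typical nodes are joined by a very short path. Newman, Strogatz and Watts \cite{NSW} predicted its length from local data. If a node has on average $z_1$ neighbors and $z_2$ second neighbors, then the typical distance should be close to $\log_\nu N$ with $\nu=z_2/z_1$. Van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHV} proved this for the configuration model with finite variance degrees, and found the fluctuations. They showed that the distance, or hopcount, $H_N$ satisfies
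\begin{equation}\label{old}
\prob(H_N>k)\approx \expec\exp\Big\{-\frac{\mu}{\nu-1}\,\frac{\nu^k}{N}\,{\cal W}{\cal W}'\Big\},
\end{equation}
where $\mu$ is the mean degree and ${\cal W},{\cal W}'$ are independent martingale limits of a branching process.

Their aim was a comparison with measured hopcounts, and they expected typical distances to be insensitive to errors in the model. This raises the question of how much of \eqref{old} is due to the model. The edges of a real network are not paired uniformly at random. Neither are those of the exponential random graphs used to fit networks, or those of the clusters of an interacting system on a network. The proofs of \eqref{old} and its variants that we know compare the neighborhood of a node with a branching process. They do not apply when the presence of an edge depends on the whole graph.

In this paper we show that \eqref{old} needs no independence. It holds, with suitable parameters, for every law under which a single rewiring has a bounded cost. The prediction of \cite{NSW} holds in the same generality, once $z_1$ and $z_2$ are replaced by the mean sizes of two larger spheres.

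\subsection{Model definition}

Let $d_1,\dots,d_N$ be degrees with even sum $L$. We assume that, for constants $\eps\in(0,1]$, $\delta>0$ and $B<\infty$,
\begin{equation}\label{deg}
\sum_u d_u^{2+\eps}\le BN,\qquad \#\{u: d_u\ge3\}\ge\delta N .
\end{equation}
The second condition excludes graphs that consist mostly of long paths and cycles. The supercritical i.i.d.\ degrees of \cite{HHV}, with power-law exponent $\tau>3$, satisfy \eqref{deg} with high probability (whp).

Node $u$ carries $d_u$ stubs. A \emph{configuration} $\sigma$ is a pairing of the stubs, and $\sigma x$ denotes the partner of $x$. The pairs are the edges of a multigraph $G$. For stubs $x\ne y$, the \emph{switching} $\sigma^{xy}$ pairs $x$ with $y$ and $\sigma x$ with $\sigma y$, and keeps all other pairs. If $\sigma x=y$, then $\sigma^{xy}=\sigma$. A law on configurations has \emph{finite energy} if
\begin{equation}\label{fe}
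\prob(\sigma^{xy})\le K\,\prob(\sigma)\qquad\text{for all }\sigma,x,y .
\end{equation}
We call $G$ a \emph{finite energy random graph} if it is the multigraph of such a law, or if it is a simple graph with degrees $d_1,\dots,d_N$ and law proportional to $e^{\Phi(G)}$, where
\begin{equation}\label{lip}
|\Phi(G)-\Phi(G')|\le\beta\,|E(G)\triangle E(G')| .
\end{equation}
The constants $K$ and $\beta$ do not depend on $N$, but need not be small. No locality, symmetry or convergence is assumed.

It may be hard to decide whether such a graph is supercritical, and at a first-order transition both phases may have positive probability. We therefore fix any sequence $r_N\to\infty$ and work on the event
\[
\GN=\{\text{at least $\delta N$ nodes lie in components with at least $r_N$ nodes}\}.
\]
We say that $X_N=\op(1)$ \emph{on} $\GN$ if $X_N1_{\GN}\to0$ in probability. Our conclusions are of this kind. They therefore pass to mixtures of finite energy laws with common constants, and in particular to random degrees. They also survive conditioning on an event whose probability is bounded away from zero.

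\subsection{Main results}

Let $H_N$ be the graph distance between two independent uniform nodes, with $H_N=\infty$ if they are not connected. Let $Z_r(u)$ be the number of nodes at distance $r$ from $u$, and let $z_r$ be its average over $u$. Let $R$ be the first radius with $z_R\ge N^{1/3}$, and put
\begin{equation}\label{par}
\nu_N=\Big(\frac{z_{2R}}{z_R}\Big)^{1/R},\qquad W_u=\frac{Z_R(u)}{z_R},\qquad
m_N=\log_{\nu_N}\Big(N\,\frac{z_{2R}}{z_R^2}\,\frac{\nu_N-1}{\nu_N}\Big).
\end{equation}
These quantities are read off from balls with about $N^{2/3}$ nodes.

\begin{theorem}[Limit law for the hopcount]\label{main}
Let $G$ be a finite energy random graph whose degrees satisfy \eqref{deg}. On $\GN$, whp $R$ is finite and $\nu_N$ is bounded away from $1$ and $\infty$. Moreover, on $\GN$,
\begin{equation}\label{law}
\sup_{k\in\mathbb Z}\Big|\prob(H_N>k\mid G)-\frac1{N^2}\sum_{u,v}\exp\big\{-\nu_N^{\,k-m_N}W_uW_v\big\}\Big|=\op(1).
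\end{equation}
\end{theorem}

The theorem describes the empirical distribution of the distances in a single sample of the graph. In the configuration model $z_r\approx\mu\nu^{r-1}$, and \eqref{law} takes the form \eqref{old}. We note two consequences.

\begin{corr}[Concentration of the hopcount]\label{tight}
In the setting of Theorem \ref{main},
\[
\lim_{M\to\infty}\limsup_{N\to\infty}\prob\big(\GN,\ H_N<\infty,\ |H_N-\log_{\nu_N}N|>M\big)=0 .
\]
\end{corr}

\begin{corr}[Regular graphs]\label{reg}
If all degrees equal a fixed $d\ge3$, then for every finite energy random graph,
\[
\sup_k\Big|\prob(H_N>k\mid G)-\exp\Big\{-\frac{d\,(d-1)^k}{(d-2)N}\Big\}\Big|=\op(1).
\]
\end{corr}

Thus no Lipschitz Hamiltonian, at any fixed temperature, changes the hopcount law of a random regular graph, not even by a shift.

We next identify the parameters. Recall that $G$ \emph{converges locally in probability} to a random rooted graph $\cal T$ if, for each $r$, the empirical law of the balls of radius $r$ converges in probability to the law of the corresponding ball in $\cal T$. Let ${\cal Z}_r$ be the number of nodes at distance $r$ from the root of $\cal T$.

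\begin{theorem}[The limit laws]\label{ll}
In the setting of Theorem \ref{main}, suppose that $G$ converges locally in probability to $\cal T$, and that $q=\prob(|{\cal T}|=\infty)>0$.
\begin{itemize}
\item[{\rm(i)}] As $r\to\infty$, $\expec{\cal Z}_{r+1}/\expec{\cal Z}_r$ converges to some $\nu>1$, and ${\cal Z}_r/\expec{\cal Z}_r$ converges in $L^1$ to some $\cal W$. Almost surely, ${\cal W}>0$ if and only if $\cal T$ is infinite.
\item[{\rm(ii)}] In probability, $\nu_N\to\nu$ and $m_N/\log_\nu N\to1$. With $a_N=\lfloor m_N\rfloor-m_N$ and an independent copy ${\cal W}'$ of $\cal W$, uniformly in $k\in\mathbb Z$,
\[
\prob\big(H_N-\lfloor m_N\rfloor>k\mid G,\,H_N<\infty\big)=\expec\big[e^{-\nu^{a+k}{\cal W}{\cal W}'}\mid{\cal W}{\cal W}'>0\big]\Big|_{a=a_N}+\op(1).
\]
\end{itemize}
\end{theorem}

Part (i) is a Kesten--Stigum theorem for a tree that need not have any branching property. Our last result concerns the components.

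\begin{theorem}[The giant component]\label{giant}
In the setting of Theorem \ref{main}, all but $\op(N)$ of the nodes in components with at least $r_N$ nodes lie in the largest component. In the setting of Theorem \ref{ll}, this component has $qN+\op(N)$ nodes.
\end{theorem}

Finite energy graphs are locally tree-like, so our results do not cover clustered or spatial networks. They do not cover preferential attachment either, and we obtain no rate of convergence.

\subsection{Methodology and heuristics}

Let $Y(u,v)$ count the paths from $u$ to $v$ with at most $k$ edges. We show that $Y(u,v)$ is asymptotically Poisson, with mean of the form $\lambda W_uW_v$. The difficulty is that \eqref{fe} loses a factor $K$ for each edge, and hence a power of $N$ along a geodesic, while the theorem needs precision $1+o(1)$. We close this gap in three stages.

First, we observe the numbers of paths of length at most a small multiple of $\log N$, after adding noise. Conditioning on this observation makes these numbers almost deterministic, and preserves finite energy. A geodesic consists of boundedly many such paths. So only a bounded power of $K$ is lost, and we obtain all path counts up to constant factors.

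Second, we show that the far end of a long path forgets where the path started. This must hold for all bounded test functions at once, including those that depend on the graph. A union bound over all functions is too expensive. However, an average over many paths can be recovered from the values of the function on a sparse random set, and there are few functions on such a set.

Third, we cut a path from $u$ to $v$ in the middle by a switching. This relates $Y(u,v)$ to the average of the unknown ratio $\prob(\sigma^{xy})/\prob(\sigma)$ over the stubs $x,y$ halfway from $u$ and $v$. By the second stage, this average does not depend on $u$ and $v$, so it cancels on normalizing. What remains is the Stein equation of the Poisson law.

\subsection{Related work}

The closest work is \cite{HHV}. Van den Esker, van der Hofstad and Hooghiemstra \cite{EHH} extended it to graphs with independent edges and probabilities of product form. They asked about the fluctuations for general kernels, for which Bollob\'as, Janson and Riordan \cite{BJR} had found the leading order in the bounded case. Barbour and Reinert \cite{BR} obtained a Gumbel mixture for multi-type intersection graphs. Distances of logarithmic order are also known for multipartite graphs with given degrees \cite{Mai}, and for preferential attachment, where van der Hofstad and Zhu \cite{HZ} found the constant. Each of these results uses the explicit structure of its model.

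Local convergence alone determines neither the giant component nor distances. Van der Hofstad \cite{Hof} gave a necessary and sufficient condition for the giant to be local, and Theorem \ref{giant} verifies it for all finite energy graphs. For general unimodular trees even the existence of a growth rate is delicate; see \cite{AFH}.

Several of our tools are borrowed. The term finite energy comes from percolation \cite{NS,BK}. Switchings were developed by McKay \cite{McK}; see \cite{AC} for a recent use in bounding diameters. The noisy observation is the Laplace mechanism of \cite{DMNS}, applied to counts that are regularized as in the deletion method \cite{JR}. The second stage uses sprinkling \cite{AKS}, and Lemma \ref{add} is a version of Hyers' argument \cite{Hy}. The third stage combines Chen's characterization of the Poisson law \cite{Chen} with a discrete form of the Georgii--Nguyen--Zessin identity \cite{NZ}.

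\subsection{Examples for illustration of the main results}

In each example the degrees are assumed to satisfy \eqref{deg} whp.

\medskip\noindent{\bf Uniform and inhomogeneous graphs.} The configuration model has $K=1$, and the uniform simple graph has $\Phi=0$. Suppose next that edges are independent, with odds $w_uw_v\kappa_{uv}$, where the symmetric array $\kappa_{uv}$ is bounded away from $0$ and $\infty$. Given the degrees, the law is of the form \eqref{lip} with $\Phi=\sum_{uv\in E}\log\kappa_{uv}$.

\medskip\noindent{\bf Exponential random graphs.} In \eqref{lip} we may take $\Phi=\sum_{uv\in E}f(d_u,d_v)$ with $f$ bounded and symmetric, which creates degree correlations. We may also take any fixed multiple of a global parameter such as the number of components, the independence number or the minimum bisection.

\medskip\noindent{\bf Random-cluster model.} Let $\sigma$ have finite energy. Given $\sigma$, choose the open edges from the random-cluster measure with edge parameter $p\in(0,1)$ and cluster weight $\mathsf q>0$. Condition on the closed edges. A switching of two open edges changes the number of clusters by at most $2$, and changes the partition function by a factor of at most $\max(\mathsf q,1/\mathsf q)^2$. So the open edges have finite energy. By Lemma \ref{simple}, our results also apply when the underlying graph is simple.

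We thus obtain the limit law of the chemical distance for all $p$ and $\mathsf q$, including at points of phase coexistence. For example, on random regular graphs with $\mathsf q>2$ and $p$ above the transition, Bencs and Borb\'enyi \cite{BB} show that the local limit is the wired measure on the regular tree. Theorem \ref{ll} then holds with $\cal T$ the wired cluster of the root.

\subsection{Organization of the paper}

Section \ref{sec2} collects the bounds on switchings and subgraph counts. Section \ref{sec3} states three propositions on the growth of neighborhoods, which are proved in the appendix. We deduce Theorems \ref{main} and \ref{ll} in Section \ref{sec4}, and Theorem \ref{giant} in Section \ref{sec5}.

\section{Review of switchings and subgraph counts}\label{sec2}

Constants $c>0$ and $C<\infty$ may change from line to line. Unless stated otherwise, they depend only on $\eps,\delta,B,K$, and on the implied constant when a length is $O(\log N)$. Every statement is proved for an arbitrary sequence of laws, and so holds uniformly over the laws concerned. We write $\avg$ for the average over nodes, or over ordered pairs of nodes. For a function $f$ on the stubs we put
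\[
\la f\ra=\frac1L\sum_xf(x),\qquad \|f\|=\la|f|\ra,\qquad (Sf)(x)=f(\sigma x).
\]

\begin{lemma}[Switching bounds]\label{sw}
Assume \eqref{fe}.
\begin{itemize}
\item[{\rm(i)}] If a partial pairing $\pp$ leaves $n$ stubs unpaired, among them $x\neq y$, then $(n-1)\prob(\sigma x=y\mid\pp\subset\sigma)\in[1/K,K]$.
\item[{\rm(ii)}] If $x$ is fixed and $y\ne x$ is uniform, then the law of $\sigma^{xy}$ has density at most $K$ with respect to $\prob$.
\end{itemize}
\end{lemma}

\proof The map $\sigma\mapsto\sigma^{xy}$ is a bijection from the extensions of $\pp$ with $\sigma x=y'$ to those with $\sigma x=y$. This gives (i). For (ii), each configuration arises from exactly $L-1$ pairs $(\sigma,y)$. \qed

\begin{lemma}[Simple graphs]\label{simple}
A law of the form \eqref{lip} is a finite energy law conditioned on simplicity, an event of probability at least $c$.
\end{lemma}

\proof Extend $\Phi$ to multigraphs by $\Phi(G)=\min_{G'}\{\Phi(G')+\beta|G-G'|_1\}$. Here $G'$ runs over simple graphs with the given degrees, and $|\cdot|_1$ compares edge multiplicities. The law on configurations proportional to $e^\Phi$ satisfies \eqref{fe} with $K=e^{4\beta}$. Given simplicity it is the required law, since all simple graphs have the same number of configurations.

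Let $X$ count loops and pairs of parallel edges, let $Y=\sum_ud_u^2+2\sum_{uv\in E}d_ud_v$, and put $p(j,m)=\prob(X\le j,Y\le mL)$. By Lemma \ref{sw}, $\expec X\le C$ and $\expec Y\le CL$. So $p(M,M)\ge1/2$ for a constant $M$.

Suppose $1\le X\le M$, and pick a loop or parallel edge $\{x,y\}$. As $\max_u d_u^2=o(L)$, at least $L/2$ stubs $a$ lie on an edge that is not a loop and is at distance at least $2$ from $\{x,y\}$. Passing to $\sigma'=\sigma^{xa}$ decreases $X$ and increases $Y$ by at most $L$. We have $\sigma=(\sigma')^{xy}$, with $x,y$ at equal or adjacent nodes of $\sigma'$, so $\sigma'$ arises at most $Y(\sigma')$ times. Hence $p(j,m)\le(1+2K(m+1))\,p(j-1,m+1)$, and $p(0,2M)\ge c$. \qed

From now on we work with laws on configurations. Fix a sufficiently small absolute constant $\eta>0$, and put
\[
\rho_0=4KB/\delta,\qquad R_0=\lfloor\eta\log N/\log\rho_0\rfloor,\qquad R_1=\lfloor R_0/4\rfloor .
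\]
A \emph{hub} is a node of degree larger than $N^\eta$. Paths are always self-avoiding. An \emph{arm} of size $s$ from $u$ is a hub-free path with $s$ nodes that starts at $u$, together with an unused stub at its last node, called its \emph{exit}. A \emph{segment} is an arm together with a further unused stub at its first node, called its \emph{entry}. We write
\begin{itemize}
\item $P_s(u)$ for the number of hub-free paths from $u$ with $s$ edges;
\item $U_s(u,y)$ for the number of arms of size $s$ from $u$ with exit $y$;
\item $A_s(x,y)$ for the number of segments of size $s$ with entry $x$ and exit $y$.
\end{itemize}
The matrix $A_s$ is symmetric. We put $T_s=A_s1$, $T_0=1$ and $t_s=\la T_s\ra$. We write $t_s^\pp$ for $t_s$ when only the segments avoiding the nodes of $\pp$ are counted. Call $\rho\ge1$ \emph{admissible} if
\begin{equation}\label{adm}
\expec[t_s^\pp\mid\pp\subset\sigma]\le C\rho^s\qquad\text{for all $s\le R_0$ and all $\pp$ with at most $\log^2N$ edges.}
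\end{equation}

A \emph{pattern} is a finite multigraph, possibly with dangling half-edges, in which some vertices are \emph{marked}. Every component contains a marked vertex, and every unmarked vertex has exactly two half-edges, neither of them dangling. A \emph{copy} maps vertices to distinct nodes and half-edges to distinct stubs of these nodes, so that edges go to edges of $\sigma$ and unmarked vertices go to non-hubs. The \emph{Euler characteristic} $\chi$ is the number of vertices minus the number of edges.

\begin{lemma}[Expected number of copies]\label{pat}
Let $\rho$ be admissible. Consider a pattern with $e=O(\log N)$ edges, whose marked vertices $i$ have $b_i$ half-edges and carry weight functions $w_i\ge0$. With $b=\sum_i(1+b_i)$, and $u_i$ the image of $i$,
\[
\expec\sum_{\rm copies}\prod_iw_i(u_i)\le C^b\rho^eL^\chi\prod_i\Big(\frac1L\sum_uw_i(u)d_u^{b_i}\Big).
\]
For $\rho=\rho_0$ this holds under every finite energy law with constant $2K$. It then also holds given $\pp$ as in \eqref{adm}, for the copies avoiding the nodes of $\pp$.
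\end{lemma}

\proof The marked vertices are joined by paths with unmarked interior, which we call \emph{links}. Their number is the number of marked vertices minus $\chi$. Split the interior of each link into at most $C$ segments of size at most $R_0$. Sum over these segments one at a time, using \eqref{adm}. Each remaining edge is then determined, and has conditional probability at most $C/L$ by Lemma \ref{sw}. So a link with $\ell$ edges contributes at most $C\rho^\ell/L$, and a marked vertex at most $\sum_uw_i(u)d_u^{b_i}$. For $\rho_0$, bound the conditional probability of every edge by $4K/L$, and use $\sum_ud_u^2\le BL/(3\delta)$. \qed

A \emph{piece} is a hub-free path, arm or segment with $O(\log N)$ edges, or a single edge between non-hubs. The next two lemmas hold for admissible $\rho$, and for $\rho_0$ as in Lemma \ref{pat}.

\begin{lemma}[Cycles are rare]\label{cyc}
Let $j\le5$ and $-1\le\chi_0\le4$. For large $N$, the expected number of $j$-tuples of pieces whose union has at most $e$ edges and has $\chi\le\chi_0$ is at most $N^{\chi_0+0.01}\rho^e$.
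\end{lemma}

\proof In the union, mark the ends of the pieces and the vertices of degree at least $3$. The sum of $\deg-2$ over all vertices is $-2\chi$, and only ends can have degree below $2$. Hence $b\le C_1(6-\chi)$, where $C_1,C_2,C_3$ denote absolute constants. The union and the routes of the pieces are described by the links, their lengths, and a sequence of distinct links for each piece. This leaves at most $(\log N)^{C_2(6-\chi)}$ possibilities. Each marked half-edge, entry or exit costs a factor of at most $N^\eta$. By Lemma \ref{pat}, the total is at most $\rho^e\sum_{\chi\le\chi_0}L^\chi N^{C_3\eta(6-\chi)}$, which suffices for small $\eta$. \qed

\begin{lemma}[Moments]\label{mom}
Let $r\ge0$ and $s\ge1$ be $O(\log N)$.
\begin{itemize}
\item[{\rm(i)}] If $X$ is the total number of hub-free paths with $s$ edges, or of arms or segments of size $s$, then $\expec X^j\le C(N\rho^s)^j$ for $j\le4$.
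\item[{\rm(ii)}] For $\Delta\le N^\eta$, the expected number of paths with $s$ edges that contain a node of degree above $\Delta$ is at most $CN\rho^s[(1+C\Delta^{-\eps})^{s+1}-1]$. For $\Delta=N^\eta$ this is $o(N\rho^s)$.
\item[{\rm(iii)}] If $\rho\ge1+c$, then for $M\ge1$,
\begin{equation}\label{ui}
\expec\big\la T_s\cdot ST_r\cdot1\{T_s>M\rho^s\}\big\ra\le(CM^{-\eps/2}+o(1))\,\rho^{r+s}.
\end{equation}
\end{itemize}
\end{lemma}

\proof For (i), apply Lemma \ref{pat} to disjoint $j$-tuples and Lemma \ref{cyc} to the others. For (ii), mark the ends and the nodes of degree above $\Delta$. Each of the latter contributes a factor $C\Delta^{-\eps}$.

For (iii), call a segment \emph{tame} if its $i$th node has degree at most $\sqrt M\,i^{2/\eps}$ for every $i$. Write $T_s=T'+T''$, where $T'$ counts the tame segments. Then
\[
T_s1\{T_s>M\rho^s\}\le2T''+4(T')^2/(M\rho^s).
\]
Multiply by $ST_r$ and average. This counts tuples of segments, joined by an edge if $r\geq1$. Tuples whose union has a cycle contribute $o(\rho^{r+s})$, by Lemma \ref{cyc}. For the others we use Lemma \ref{pat}. Marking a node that violates tameness bounds the term $T''$ by $C\rho^{r+s}\sum_iM^{-\eps/2}i^{-2}$. Two tame segments with the same entry that form a tree are either equal or split at their $i$th node, for some $i$. That node has three half-edges, so the term $(T')^2$ is at most $C\rho^{r+2s}\sum_i\sqrt M\,i^{2/\eps}\rho^{-i}$. \qed

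Taking $\rho=\rho_0$ and fixed lengths gives the following \emph{local facts}, for every finite energy law and fixed $r$. The ball of radius $r$ around a uniform node or stub is whp a tree. Its size is uniformly integrable in the case of a node, by Lemma \ref{mom}(ii), and tight in the case of a stub. Hence the balls around boundedly many independent uniform nodes or stubs are whp disjoint.

\section{Growth of the neighborhoods}\label{sec3}

Put $\tau_s=\expec t_s$. We call a finite energy law \emph{pinned} if the number
\begin{equation}\label{rho}
\rho=(\tau_{2R_1}/\tau_{R_1})^{1/R_1}
\end{equation}
is admissible, lies in $[1+c,C]$, and satisfies, for all $s\le R_0$,
\begin{equation}\label{pin}
c\rho^s\le\tau_s\le C\rho^s,\qquad\expec|t_s-\tau_s|\le N^{-1/5}.
\end{equation}

\begin{prop}[Deterministic growth rate]\label{P1}
Every finite energy law is a mixture of finite energy laws with constant $2K$. Apart from a set of mixing weight $o(1)$, each of these either is pinned or gives $\GN$ probability $o(1)$.
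\end{prop}

It therefore suffices to prove our results for pinned laws. In the rest of this section the law is pinned and $\rho$ is given by \eqref{rho}. We define
\[
\gamma=\frac{\tau_{2R_1}}{\tau_{R_1}^2},\qquad\kappa=\frac{L}{N\gamma\rho},\qquad\omega=\frac{T_{R_1}}{t_{R_1}},\qquad V_u=\frac NL\sum_{x\text{ at }u}\omega(\sigma x).
\]
The numbers $\gamma$ and $\kappa$ are deterministic and lie in $[c,C]$. Whp $t_{R_1}>0$, and then $\la\omega\ra=\avg V_u=1$. Otherwise we put $\omega=1$.

\begin{prop}[Loss of memory]\label{P2}
For every sequence $s\to\infty$ with $s=O(\log N)$,
\begin{equation}\label{mix}
\sup_{|h|\le1}\ \avg_u\Big|\rho^{-s}\sum_yU_s(u,y)h(y)-\kappa\la\omega h\ra V_u\Big|=\op(1).
\end{equation}
\end{prop}

Since the supremum is inside the probability, $h$ may depend on $\sigma$.

\begin{corr}[Sphere sizes]\label{sph}
For such $s$, $\avg|\rho^{-s}P_s(u)-\kappa V_u|=\op(1)$. If $\rho^s\le N^{0.9}$, the same holds with $Z_s$ in place of $P_s$.
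\end{corr}

\proof Take $h=1$. The edge at the exit of an arm extends it to a hub-free path, unless this edge leads to a hub or closes a cycle. These cases have expected number $o(N\rho^s)$, by Lemmas \ref{mom}(ii) and \ref{cyc}.

Next, $|Z_s(u)-P_s(u)|$ is at most the sum of two counts, both over paths from $u$ with at most $s$ edges. The first is the number of paths containing a hub. The second is the number of ordered pairs of distinct hub-free paths with the same end. Summed over $u$, these have expectation $o(N\rho^s)+N^{0.01}\rho^{2s}=o(N\rho^s)$. \qed

\begin{prop}[Large components grow at the full rate]\label{P3}
For any sequences $r\to\infty$ and $a\to0$, only $\op(N)$ nodes $u$ lie in a component with at least $r$ nodes and have $V_u<a$.
\end{prop}

\section{Proof of Theorems \ref{main} and \ref{ll}}\label{sec4}

The proof has four steps.
\begin{enumerate}
\item We express the size-biased number of paths between two nodes through a switching.
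\item We show that this switching removes one path and changes nothing else of relevance.
\item We deduce that the number of paths is asymptotically Poisson.
\item We identify the parameters and control the tails.
\end{enumerate}

Let the law be pinned, and put
\[
\lambda_k=\frac{\kappa\rho^{k+1}}{(\rho-1)N}.
\]
In Steps 1--3, $k$ is a sequence for which $\lambda=\lambda_k$ is bounded away from $0$ and $\infty$, so that $\rho^k$ is of order $N$. Constants may depend on these bounds. Let $Y(u,v)$ be the number of hub-free paths from $u$ to $v$ with between $3k/4$ and $k$ edges. With $\ell=\lfloor\sqrt{\log N}\rfloor$, put
\[
\tilde V_u=P_\ell(u)/(\kappa\rho^\ell),\qquad\tilde\Lambda(u,v)=\lambda\tilde V_u\tilde V_v .
\]
By Lemma \ref{mom}(i), the paths with at most $k-M$ edges contribute $O(\rho^{-M})$ to $\expec\avg Y$, and both $\avg Y$ and $\avg\tilde\Lambda$ are bounded in $L^2$. Corollary \ref{sph} therefore gives
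\begin{equation}\label{means}
\expec|\avg Y-\lambda|\to0,\qquad\expec|\avg\tilde\Lambda-\lambda|\to0 .
\end{equation}

\medskip\noindent{\bf Step 1: A switching identity.}
Let $r=\lfloor k/2\rfloor$. Cut a path counted by $Y(u,v)$ at its $r$th edge $\{x,y\}$. This leaves an arm of size $r$ from $u$ with exit $x$, and an arm of size $s$ from $v$ with exit $y$, where $k/4\le s\le k/2+2$. Below, $s$ runs over the sizes that can occur in this way.

We define two measures on tuples that consist of two configurations $\sigma,\sigma'$ and two such arms. In both, a tuple has weight $\prob(\sigma')/(N^2(L-1))$.
\begin{itemize}
\item For $\Q'$, choose $\sigma'$, a path counted by $Y$ in $\sigma'$, and a stub $a\ne x$. Put $\sigma=(\sigma')^{xa}$.
\item For $\Q$, choose $\sigma$ and two arms in $\sigma$ with exits $x\ne y$. Put $\sigma'=\sigma^{xy}$.
\end{itemize}
A tuple of $\Q'$ is a tuple of $\Q$ unless the edge at $a$ lies on the path, which has mass $O(k/L)$. A tuple of $\Q$ is a tuple of $\Q'$ unless the arms share a node. By \eqref{fe} and Lemma \ref{cyc}, this has mass at most $CN^{1.01}\rho^k/N^3=o(1)$. So $\Q$ and $\Q'$ differ by $o(1)$ in total variation.

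Put $p(x,y)=\prob(\sigma^{xy})/\prob(\sigma)\le K$ and $p(x,x)=0$, and define
\[
\Lambda(u,v)=\frac1{L-1}\sum_s\sum_{x,y}U_r(u,x)\,p(x,y)\,U_s(v,y).
\]
Then, for every function $F$,
\begin{equation}\label{marg}
\int F(\sigma',u,v)\,d\Q'=\expec\avg[YF],\qquad\int F(\sigma,u,v)\,d\Q=\expec\avg[\Lambda F].
\end{equation}
By Lemma \ref{mom}(i), $\avg\Lambda$ is bounded in $L^2$, as is $\avg Y$. Hence an event of probability $o(1)$ has mass $o(1)$, whether it is imposed on $\sigma$ or on $\sigma'$.

We now evaluate $\Lambda$. Fix $M$ and consider the $M$ largest values of $s$; the others contribute $O(\rho^{-M})$ to $\expec\avg\Lambda$. For each $v$, apply \eqref{mix} to
\[
h_v(x)=\sum_yp(x,y)U_s(v,y),
\]
which is bounded by $K\sum_yU_s(v,y)$. This replaces $\sum_xU_r(u,x)h_v(x)$ by $\kappa\rho^r\la\omega h_v\ra V_u$, with an error $\op(\rho^{r+s})$ on average over $u,v$. Now $\la\omega h_v\ra=\sum_yU_s(v,y)h(y)$, where $h(y)=\la\omega\,p(\cdot,y)\ra\le K$. A second use of \eqref{mix} replaces this by $\kappa\rho^s\la\omega h\ra V_v$. Sum over $s$, let $M\to\infty$, and use the $L^2$ bounds. We obtain
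\begin{equation}\label{int}
\expec\avg|\Lambda-\bar p\,\tilde\Lambda|\to0,\qquad\text{where }\bar p=\la\omega h\ra/\gamma\le C .
\end{equation}
The factor $\bar p$ depends on $\sigma$ in an unknown way, but it does not depend on $u$ or $v$.

\medskip\noindent{\bf Step 2: The effect of the switching.}
We claim that, outside a set of mass $o(1)$,
\begin{equation}\label{stab}
Y_\sigma(u,v)=Y_{\sigma'}(u,v)-1,\quad\text{and $\tilde V_u,\tilde V_v$ are the same in $\sigma$ and $\sigma'$.}
\end{equation}
The two configurations differ only in the edges at $x$ and $a$ in $\sigma'$, and those at $x$ and $y$ in $\sigma$. There are four ways in which \eqref{stab} can fail, and we bound each by Lemma \ref{cyc}.

(a) \emph{A second path from $u$ to $v$ in $\sigma'$ uses $\{x,y\}$.} If the union of the two paths has $\chi\le-1$, the expected number of pairs is at most $N^{-0.99}\rho^{2k}$. If it has exactly one cycle, then the paths agree outside the cycle. They then share one of the arms, so the union has at most $7k/4$ edges, and the expected number is at most $N^{0.01}\rho^{7k/4}$. Both bounds are $o(N^2)$.

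(b) \emph{A path counted by $Y_{\sigma'}(u,v)$ uses the edge at $a$.} This has mass at most $2k\,\expec\avg Y^2/(L-1)$, and $\expec\avg Y^2=O(N^{0.01})$.

(c) \emph{A path counted by $Y_\sigma(u,v)$ visits the node of $x$ or $y$.} We use $\Q$ and count triples of this path and the two arms. Their union is connected. If it is a tree, then the path contains one of the arms, so there are at most $3k/2+1$ edges. The expected number of such triples is $O(N^{2.51})$. Otherwise $\chi\le0$, and the expected number is at most $N^{0.01}\rho^{2k}$. Both bounds are $o(N^3)$.

(d) \emph{$\tilde V_u$ or $\tilde V_v$ changes.} Then a hub-free path in $\sigma'$ with fewer than $\ell$ edges leads from $u$ or $v$ to the node of $x$, $y$, $a$ or $\sigma'a$. For $x$ and $y$, this path forms a cycle with the chosen path, which has mass at most $N^{0.01}\rho^{k+\ell}/N^2$. For $a$ and $\sigma'a$, the mass is at most $CN^{\eta+1.01}\rho^{k+\ell}/N^3$. Both are $o(1)$.

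This proves \eqref{stab}. Next, let $\Psi=\avg\varphi(Y(u,v),\tilde V_u,\tilde V_v)$ for a bounded function $\varphi$. We claim that, outside a set of mass $o(1)$,
\begin{equation}\label{stab2}
\Psi(\sigma)-\Psi(\sigma')=o(1).
\end{equation}
Count the hub-free paths with at most $k$ edges through each edge. The sum of the squares of these counts has expectation at most $kN^{1.01}\rho^{2k}=O(N^{3.02})$. So whp no edge lies on more than $N^{1.9}$ such paths. Similarly, whp no edge lies on more than $N^{0.9}$ hub-free paths with $\ell$ edges. If both configurations have these properties, then only $O(N^{1.9})$ terms of $\Psi$ change. This proves \eqref{stab2}.

\medskip\noindent{\bf Step 3: The Poisson law.}
Fix an integer $i\ge0$ and a continuous function $g$ of compact support. Put
\begin{gather*}
\Psi_1=\avg\big[Y1\{Y=i+1\}g(\tilde\Lambda)\big],\qquad\Psi_2=\avg\big[\tilde\Lambda1\{Y=i\}g(\tilde\Lambda)\big],\\ \Theta=\Psi_1-\Psi_2 .
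\end{gather*}
These are bounded and satisfy \eqref{stab2}. Integrate $\Theta\,1\{Y=i+1\}g(\tilde\Lambda)$, evaluated in $\sigma'$, against $\Q'$. By Step 2 we may instead integrate $\Theta\,1\{Y=i\}g(\tilde\Lambda)$, evaluated in $\sigma$, against $\Q$. With \eqref{marg} and \eqref{int}, this gives
\[
\expec[\Theta\Psi_1]=\expec[\bar p\,\Theta\Psi_2]+o(1).
\]
Now integrate $\Theta\Psi_2$ in the same way. By \eqref{means},
\[
\lambda\,\expec[\Theta\Psi_2]=\lambda\,\expec[\bar p\,\Theta\Psi_2]+o(1).
\]
The unknown factor $\bar p$ cancels between the two displays, and $\expec\Theta^2\to0$.

Consider the empirical law of $(Y(u,v),\tilde\Lambda(u,v))$ over all pairs. It is tight in probability, by \eqref{means}. Every subsequence has a further subsequence along which, almost surely, \eqref{means} holds pathwise and $\Theta\to0$ for all $i$ and a countable dense family of $g$. Every limit point of the empirical laws then satisfies
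\[
(i+1)\prob(Y=i+1\mid\tilde\Lambda)=\tilde\Lambda\,\prob(Y=i\mid\tilde\Lambda)\qquad(i\ge0),
\]
so $Y$ is conditionally Poisson with mean $\tilde\Lambda$. Hence $\avg1\{Y=0\}=\avg e^{-\tilde\Lambda}+\op(1)$.

By Lemma \ref{mom}, only $\op(N^2)$ pairs are joined by a path with fewer than $3k/4$ edges, or by a path with at most $k$ edges that contains a hub. Therefore
\begin{equation}\label{bulk}
\prob(H_N>k\mid G)=\avg\exp\{-\lambda_kV_uV_v\}+\op(1).
\end{equation}

\medskip\noindent{\bf Step 4: Evaluation of the parameters and the tails.}
By Corollary \ref{sph}, $z_s=(1+\op(1))\kappa\rho^s$ whenever $s\to\infty$ and $\rho^s\le N^{0.9}$. Also $\expec z_s\le C\rho^s$ for all $s=O(\log N)$, by Lemma \ref{mom}. Markov's inequality now shows that $R-\frac13\log_\rho N$ is tight. So Corollary \ref{sph} applies at the random radii $R$ and $2R$, and gives
\[
(\nu_N/\rho)^R=1+\op(1),\qquad z_R^2/z_{2R}=\kappa+\op(1),\qquad\avg|W_u-V_u|=\op(1).
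\]
Since $R$ is of order $\log N$, we get $\nu_N^{\,k-m_N}=(1+\op(1))\lambda_k$ uniformly for $|k|=O(\log N)$. Thus \eqref{bulk} proves \eqref{law} over the boundedly many $k$ with $\lambda_k\in[1/M,M]$, for every fixed $M$.

Let $k_-$ and $k_+$ be the first and last of these $k$. Both terms in \eqref{law} are non-increasing in $k$. As $\avg W_u=1$, both are at least $1-C/M-\op(1)$ for $k\le k_-$.

Call a node \emph{large} if its component has at least $\sqrt{\log N}$ nodes, and let $\zeta$ be the fraction of large nodes. Whp all other nodes have $W_u=0$. So both terms are at least $1-\zeta^2-\op(1)$ for every $k$. At $k_+$, both are at most
\begin{equation}\label{tail}
1-\zeta^2+2\avg1\{u\text{ large},\,W_u<M^{-1/4}\}+e^{-c\sqrt M}+\op(1).
\end{equation}
By Proposition \ref{P3}, the average here tends to $0$ in probability as $N\to\infty$ and then $M\to\infty$. This proves \eqref{law} for pinned laws. Proposition \ref{P1} and Lemma \ref{simple} then give Theorem \ref{main}. The same bounds prove Corollary \ref{tight}, since whp $m_N=\log_{\nu_N}N+O(1)$. \qed

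\noindent{\bf Proof of Corollary \ref{reg}.}
By the local facts, $\GN$ holds whp if $r_N$ grows slowly, so we may take the law to be pinned. A non-backtracking walk with at most $R_0$ nodes that is not self-avoiding begins with a path and an edge that closes a cycle. By Lemma \ref{cyc} with $\rho_0$, the expected number of such walks is $o(N)$. Hence $\tau_s=(1+o(1))(d-1)^s$ for $s\le R_0$, and $\rho^k=(1+o(1))(d-1)^k$ for $k=O(\log N)$. Corollary \ref{sph} with slowly growing $s$ gives $\kappa\to d/(d-1)$ and $\avg|V_u-1|=\op(1)$. Insert these in \eqref{bulk}, and use monotonicity in $k$. \qed

\noindent{\bf Proof of Theorem \ref{ll}.}
After decreasing $\delta$, the event $\GN$ holds whp for a slowly growing $r_N$. By Step 4 and Corollary \ref{sph},
\[
\avg\big|Z_s(u)/z_s-W_u\big|=\op(1),\qquad z_{s+1}/z_s-\nu_N=\op(1)
\]
for every $s\to\infty$ with $s=o(\log N)$. Equivalently, both quantities tend to $0$ in probability as $N\to\infty$ and then $s\to\infty$.

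For fixed $s,s'$, local convergence and uniform integrability give, in probability,
\[
z_s\to\expec{\cal Z}_s,\qquad\avg\Big|\frac{Z_s}{z_s}-\frac{Z_{s'}}{z_{s'}}\Big|\to\expec\Big|\frac{{\cal Z}_s}{\expec{\cal Z}_s}-\frac{{\cal Z}_{s'}}{\expec{\cal Z}_{s'}}\Big| .
\]
So both sequences in (i) are Cauchy. It follows that $\nu_N\to\nu>1$, and that the empirical law of the neighborhood of $u$ together with $W_u$ converges to the law of $({\cal T},{\cal W})$. Clearly ${\cal W}=0$ when $\cal T$ is finite. Proposition \ref{P3}, with $W$ in place of $V$, gives the converse. This proves (i).

The convergence of the empirical law and \eqref{law} give
\[
\prob(H_N>k\mid G)=\expec\big[e^{-\nu^{k-m}{\cal W}{\cal W}'}\big]\big|_{m=m_N}+\op(1)
\]
for bounded $k-m_N$. By monotonicity and \eqref{tail}, this extends to all $k$. Finally, $\prob(H_N<\infty\mid G)\to q^2$ by Theorem \ref{giant}. Conditioning gives (ii). \qed

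\section{On the connected components}\label{sec5}

\noindent{\bf Proof of Theorem \ref{giant}.}
We first work on $\GN$, with $\zeta$ as in Step 4. By Proposition \ref{P3}, all but $\op(N)$ of the nodes in components with at least $r_N$ nodes have $W_u>0$, and so are large. In particular $\zeta\ge\delta-\op(1)$.

Let ${\cal C}_1,{\cal C}_2,\dots$ be the components in decreasing order of size. By \eqref{tail},
\[
\zeta^2-\op(1)\le\prob(H_N<\infty\mid G)=\frac1{N^2}\sum_i|{\cal C}_i|^2\le\zeta\,\frac{|{\cal C}_1|}N+o(1).
\]
So ${\cal C}_1$ contains all but $\op(N)$ of the large nodes, which proves the first claim on $\GN$. Outside $\GN$ fewer than $\delta N$ nodes are concerned, and $\delta$ may be taken arbitrarily small. Under local convergence, the fraction of nodes in components with at least $r_N$ nodes tends to $q$ if $r_N$ grows slowly. This gives the second claim. \qed

\appendix
\section{Appendix}

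\subsection{Proof of Proposition \ref{P1}}

We start with an elementary lemma.

\begin{lemma}[Almost additive sequences]\label{add}
Let $1\le\ell\le R_1$. Suppose that $|f(r+s)-f(r)-f(s)|\le D$ whenever $r,s\ge\ell$ and $r+s\le R_0$. Then $|f(r)-rf(R_1)/R_1|\le7D$ for $\ell\le r\le R_0$.
\end{lemma}

\proof We may assume $f(R_1)=0$. Let $m$ be the maximum of $|f|$ on $[\ell,2R_1]$, attained at $r$. Subtracting $R_1$ at most three times shows that $|f|\le m+3D$ on $[\ell,R_0]$. Hence $2m-D\le|f(2r)|\le m+3D$, so $m\le4D$. \qed

\noindent{\bf The mixture.}
We may assume $r_N\le\log N$, since decreasing $r_N$ enlarges $\GN$. Let $F_0$ be the number of nodes in components with at least $r_N$ nodes. For $1\le s\le R_0$, let $X_s=Lt_s$ be the number of segments of size $s$, and put
\[
F_s=\min_J\big\{\#\{\text{segments of size $s$ using no edge of $J$}\}+N^{1/4}|J|\big\},
\]
where $J$ runs over sets of edges. A switching changes each of $F_0,\dots,F_{R_0}$ by at most $2N^{1/4}$. For $s\geq1$ this is seen by adding the two new edges to $J$.

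Let $\xi_s-F_s$ be independent variables with density proportional to $\exp(-|x|/N^{1/3})$. The law of $\sigma$ given $\xi$ is proportional to
\[
\prob(\sigma)\exp\Big\{-N^{-1/3}\sum_s|F_s(\sigma)-\xi_s|\Big\},
\]
so it has finite energy with constant $2K$ for large $N$. By Markov's inequality, whp $\xi$ is such that
\begin{equation}\label{post}
\prob\big(\max_s|F_s-\xi_s|>N^{1/2}\bigm|\xi\big)\le e^{-N^{1/7}}.
\end{equation}
Fix such a $\xi$, and write $\prob$ for the conditional law. If $\xi_0<2\delta N/3$, then $\GN$ has probability $o(1)$. Otherwise $F_0\ge\delta N/2$ whp, and we show that the law is pinned.

\medskip\noindent{\bf Concentration.}
Let $\pp$ be as in \eqref{adm}. Let $n(e)$ be the number of segments of size $s$ that use the edge $e$ and avoid the nodes of $\pp$. With $J$ a minimizer in the definition of $F_s$,
\[
Lt_s^\pp\le F_s+\sum_{e\in J}\big(n(e)-N^{1/4}\big)\le F_s+N^{-1/4}\sum_en(e)^2 .
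\]
By Lemma \ref{cyc} with $\rho_0$, the last sum has expectation at most $N^{1.02}$ given $\pp$. Also $F_s\le N^2$ and $\prob(\pp\subset\sigma)\ge(2KL)^{-\log^2N}$, so \eqref{post} gives $\expec[F_s\mid\pp\subset\sigma]\le\xi_s+2N^{1/2}$. Taking $\pp$ empty and using $X_s\ge F_s$, we get $\expec|X_s-\xi_s|\le N^{0.78}$. It follows that
\begin{equation}\label{conc}
\expec|t_s-\tau_s|\le N^{-1/5},\qquad\expec[t_s^\pp\mid\pp\subset\sigma]\le\tau_s+N^{-1/5}.
\end{equation}

A segment of size $r+s$ consists of two disjoint segments and an edge joining them. We use both bounds of Lemma \ref{sw}(i) for this edge. For $r+s\le R_0$ we obtain
\begin{equation}\label{qm}
c\,\tau_r\tau_s-N^{-1/6}\le\tau_{r+s}\le C\tau_r(\tau_s+N^{-1/5}).
\end{equation}
The upper bound uses \eqref{conc}. The lower bound uses $X_rX_s\ge F_rF_s$, \eqref{post}, the bound $\tau_s\le CN^\eta$, and the fact that the expected number of intersecting pairs is at most $N^{1.02}$.

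\medskip\noindent{\bf Exponential growth.}
We claim that, for every fixed $m\geq1$,
\begin{equation}\label{grow}
\liminf_{N\to\infty}\tau_m\ge c(1+c)^m .
\end{equation}
Fix $r$. Call a stub \emph{deep} if a path with $r$ nodes starts at its node without using it. Since $F_0\ge\delta N/2$ whp, the local facts show that whp a fraction at least $c$ of the stubs is deep, where $c$ does not depend on $r$.

Choose a uniform node $v$ of degree at least $3$, and switch three of its stubs onto three independent uniform stubs. With probability at least $c^3-o(1)$, these three are deep and the four balls of radius $r+1$ are disjoint trees. After the switchings, $v$ is then a \emph{tripod}: three otherwise disjoint paths with $r$ edges start at $v$. By Lemma \ref{sw}(ii), the expected number of tripods under $\prob$ is at least $2c_1N$, with $c_1>0$ independent of $r$. So there are at least $c_1N$ tripods with probability at least $c_1$.

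Now delete all nodes of degree at most $1$, in $r-1$ successive rounds. Each tripod keeps degree at least $3$. The number of nodes deleted per round is non-increasing, so at most $N/r$ remaining nodes have degree at most $1$. Take $r>4/c_1$. Summing $\deg-2$, we see that the remaining graph has at least $c_1N/4$ more edges than nodes.

Remove loops, parallel edges and the edges at nodes of degree above a large constant, and pass to the $2$-core. With probability at least $c$, we are left with a simple subgraph that has bounded degrees, at least $cN$ edges, minimum degree at least $2$ and average degree at least $2+c$. Alon, Hoory and Linial \cite{AHL} proved that a graph with $e$ edges, minimum degree at least $2$ and average degree $\bar d$ has at least $2e(\bar d-1)^m$ non-backtracking walks with $m+1$ edges. By the local facts, all but $\op(N)$ of these walks in our subgraph are self-avoiding. Their interiors are distinct segments of size $m$. This proves \eqref{grow}.

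\medskip\noindent{\bf Conclusion.}
By \eqref{grow} and \eqref{qm}, there is a constant $r_0$ such that $\tau_s\ge c$ for $s\le r_0$, and $\tau_{s+r_0}\ge2\tau_s$ whenever $\tau_s\ge c$ and $s+r_0\le R_0$. So $\tau_s\ge c\,2^{s/r_0}$ for all $s\le R_0$. The additive errors in \eqref{qm} are therefore negligible, and $c\le\tau_{r+s}/(\tau_r\tau_s)\le C$. Lemma \ref{add} with $f(s)=\log\tau_s$ gives $c\rho^s\le\tau_s\le C\rho^s$ for the number $\rho$ in \eqref{rho}. Hence $1+c\le\rho\le C$, and \eqref{conc} shows that $\rho$ is admissible. \qed

\subsection{Proof of Proposition \ref{P2}}

The law is now pinned. The matrix $A_rSA_s-A_{r+s}$ counts concatenations that are not self-avoiding. By Lemma \ref{cyc}, for $r,s=O(\log N)$,
\begin{equation}\label{cat}
\sup_{|h|\le1}\|A_rSA_sh-A_{r+s}h\|=\op(\rho^{r+s}).
\end{equation}
The same holds for concatenations of three segments.

The main lemma says that three large sets of stubs, each defined by an average over long segments, meet at many nodes. It is essential that its constant does not depend on $\ell$.

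\begin{lemma}[Junctions]\label{junc}
For every $a\in(0,1)$ there is $c_a>0$ such that, for every sufficiently large fixed $\ell$, the following holds whp. For $i=1,2,3$, let $\ell/4\le j_i\le\ell$ and $|g_i|\le1$, and suppose that $f_i=\rho^{-j_i}A_{j_i}g_i$ is at least $a$ on at least $aL$ stubs. Then at least $c_aN$ non-hubs have three distinct stubs $x_1,x_2,x_3$ with $f_i(\sigma x_i)\ge a/3$ for all $i$.
\end{lemma}

\proof Constants $c_1,c_2,c_3$ may depend on $a$, but not on $\ell$. By \eqref{deg} there is a set $\cal V$ of at least $\delta N/2$ nodes whose degrees lie in $[3,C]$. Designate three stubs $x_1(v),x_2(v),x_3(v)$ at each $v\in\cal V$.

Put $\theta=\ell^{-2}$. Form a random set $X$ by selecting each designated triple as a whole, and each other stub singly, independently with probability $\theta$. Form an independent set $Q$ by selecting each stub with probability $\ell^{-3}$. Let
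\[
X'=\{x\in X:\sigma x\notin X\},\qquad X''=\sigma X' .
\]
Let $\cal F$ be generated by $X$, $Q$ and all edges other than those between $X'$ and $X''$. Given $\cal F$, it remains to choose a bijection from $X'$ to $X''$. A transposition of this bijection is a switching. So, as in Lemma \ref{sw}, when the bijection is revealed stub by stub, each available partner has conditional probability at least $1/(2K|X''|)$.

\smallskip\emph{A union bound.}
Let $A_j^0$ count the segments none of whose edges meets $X$. A \emph{sketch} is a function $\tilde f=\ell^3\rho^{-j}A_j^0\tilde g$, where $j\le\ell$ and $\tilde g$ equals $\pm1$ on $Q$ and $0$ elsewhere. The family of sketches is $\cal F$-measurable, and has at most $\ell\,2^{|Q|}$ members.

For three sketches, put $X_i''=\{y\in X'':\tilde f_i(y)\ge2a/3\}$. Let $\cal E$ be the following event: for all triples of sketches with $\min_i|X_i''|\ge a\theta L/4$, at least $c_1\theta N$ nodes $v\in\cal V$ have $\sigma x_i(v)\in X_i''$ for all $i$. We show that $\cal E$ holds whp for a suitable $c_1$.

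Whp $|Q|\le2L/\ell^3$, $|X|\le2\theta L$, and at least $\theta\delta N/4$ nodes of $\cal V$ have all their designated stubs in $X'$. Fix a triple of sketches. Reveal the partners of the designated stubs at $\lfloor c_2\theta N\rfloor$ of these nodes, where $c_2\le\delta/4$ and $3c_2N\le aL/8$. At least $a\theta L/8$ stubs of each $X_i''$ stay available throughout. So each node succeeds with conditional probability at least $(a/32K)^3$. By Chernoff's bound, there are fewer than $c_1\theta N$ successes with probability at most $e^{-c_3N/\ell^2}$. There are at most $\ell^32^{6L/\ell^3}$ triples, so $\prob({\cal E})\to1$ for large $\ell$.

\smallskip\emph{Approximation by sketches.}
Put $c_a=c_1/20$. Whp $t_j\le C\rho^j$ for all $j\le\ell$, and the ball of radius $\ell+2$ is a tree around all but $o(L)$ stubs. Fix a configuration $\sigma$ with these properties that violates the lemma, and fix functions $f_i$ that witness the violation. It suffices to show that $\prob({\cal E}^c\mid\sigma)\ge1/2$.

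On $Q$, let $\tilde g_i(x)$ be independent random signs with mean $g_i(x)$. Let $\tilde f_i$ be the corresponding sketch with $j=j_i$. Consider a stub $y$ whose ball is a tree, and condition on $y\in X''$, which has probability $\theta(1-\theta)$. The segments with entry $y$ have distinct exits. Each of them has an edge meeting $X$ with conditional probability at most $2\ell\theta$. Bounding the sampling error by its standard deviation, we get
\[
\expec\big[|\tilde f_i(y)-f_i(y)|\bigm|\sigma,\ y\in X''\big]\le\rho^{-j_i}\Big(2\ell\theta\,T_{j_i}(y)+\sqrt{\ell^3T_{j_i}(y)}\Big).
\]
The average of the right side over $y$ is at most $C(\ell^{-1}+\ell^{3/2}\rho^{-\ell/8})$, which tends to $0$ with $\ell$. Hence, for large $\ell$ and $N$, the following three events hold together with conditional probability at least $1/2$.
\begin{itemize}
\item At most $\min(a\theta L/4,c_1\theta N/2)$ stubs $y\in X''$ have $|\tilde f_i(y)-f_i(y)|>a/3$ for some $i$. This has probability at least $9/10$, by Markov's inequality.
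\item For each $i$, at least $a\theta L/2$ stubs of $X''$ have $f_i\ge a$. This has probability $1-o(1)$, by Chebyshev's inequality.
\item Fewer than $c_1\theta N/2$ selected nodes $v\in\cal V$ have $f_i(\sigma x_i(v))\ge a/3$ for all $i$. This has probability at least $9/10$, because $\cal V$ contains fewer than $c_aN$ such nodes.
\end{itemize}
The first two events give $|X_i''|\ge a\theta L/4$ for each $i$. The first and third show that fewer than $c_1\theta N$ nodes succeed. So $\cal E$ fails. \qed

\begin{lemma}[Loss of memory at a fixed length]\label{fix}
Put $\omega_\ell=T_\ell/t_\ell$. For every $a\in(0,1)$,
\[
\lim_{\ell\to\infty}\limsup_{N\to\infty}\prob\Big(\sup_{|h|\le1}\big\|A_\ell h-\la A_\ell h\ra\omega_\ell\big\|>2a\rho^\ell\Big)=0 .
\]
\end{lemma}

\proof Suppose that $h$ violates the bound, and put $g=(h-\la A_\ell h\ra/t_\ell)/2$. Then $|g|\le1$, $\la A_\ell g\ra=0$ and $\|A_\ell g\|>a\rho^\ell$. For $1\le j\le\ell$, define
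\[
f_j=A_jg,\qquad n_j=\la|f_j|\cdot ST_{\ell-j}\ra .
\]
By \eqref{cat} and the symmetry of $A_1$,
\begin{equation}\label{decr}
n_j-n_{j+1}=\big\la\big(A_1S|f_j|-|A_1Sf_j|\big)\cdot ST_{\ell-j-1}\big\ra+\op(1),
\end{equation}
uniformly in $g$, and the integrand is non-negative. In the same way, $n_1\le t_\ell+\op(1)$ and $\la f_j\cdot ST_{\ell-j}\ra=\op(1)$. Since $n_\ell>a\rho^\ell$, whp the positive and negative parts of $f_j$ satisfy, for all $j$,
\begin{equation}\label{both}
\la f_j^\pm\cdot ST_{\ell-j}\ra\ge a\rho^\ell/3 .
\end{equation}

Fix $M\ge1$. Call $j$ \emph{good} if the stubs with $T_j>M\rho^j$ or $ST_{\ell-j}>M\rho^{\ell-j}$ contribute at most $a\rho^\ell/6$ to $\la T_j\cdot ST_{\ell-j}\ra$. This notion does not depend on $g$. By \eqref{ui} and Markov's inequality, with probability at least $1-CM^{-\eps/2}/a-o(1)$ there are at least $\ell/4$ indices $j\in[\ell/3,2\ell/3]$ for which $j$ and $j+1$ are both good.

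Let $j$ be good, and recall that $|f_j|\le T_j$. The stubs where both factors obey their bound contribute at least $a\rho^\ell/6$ to \eqref{both}, and there the integrand is at most $M^2\rho^\ell$. Put $a'=a/(12M^2)$. Then, for each sign, at least $a'L$ stubs have $f_j^\pm\ge a'\rho^j$ and $ST_{\ell-j}\ge a'\rho^{\ell-j}$.

If $j+1$ is also good, we can therefore apply Lemma \ref{junc} to the functions $g,-g,1$ and the lengths $j,j,\ell-j-1$. We obtain $c_{a'}N$ nodes with stubs $x_1,x_2,x_3$ such that
\[
f_j(\sigma x_1)\ge a'\rho^j/3,\qquad f_j(\sigma x_2)\le-a'\rho^j/3,\qquad T_{\ell-j-1}(\sigma x_3)\ge a'\rho^{\ell-j-1}/3 .
\]
The two signs cancel in $A_1Sf_j(x_3)$, so the integrand in \eqref{decr} is at least $2(a'/3)^2\rho^{\ell-1}$ at $x_3$. Hence $n_j-n_{j+1}\ge c'\rho^\ell$, where $c'>0$ does not depend on $\ell$. Summing over $j$ gives $n_1\ge c'\ell\rho^\ell/4-\op(1)$. For large $\ell$ this contradicts $n_1\le C\rho^\ell$, which holds whp. Finally, let $M\to\infty$. \qed

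\noindent{\bf Proof of Proposition \ref{P2}.}
Let $s\to\infty$ with $s=O(\log N)$, and fix $\ell$ and $M$. By \eqref{cat}, we may replace $A_sh$ by $A_\ell(SA_{s-\ell}h)$. Split $SA_{s-\ell}h$ according to whether $ST_{s-\ell}\le M\rho^{s-\ell}$. Lemma \ref{fix} applies to the bounded part. Uniformly in $h$, the image of the other part has norm at most
\[
\big\la T_\ell\cdot ST_{s-\ell}\cdot1\{ST_{s-\ell}>M\rho^{s-\ell}\}\big\ra,
\]
which is controlled by \eqref{ui}. So $A_sh$ is close to a multiple of $\omega_\ell$. Averaging identifies this multiple as $\la A_sh\ra=\la T_sh\ra$. Thus
\[
\rho^{-s}\sup_{|h|\le1}\big\|A_sh-\la T_sh\ra\omega_\ell\big\|\to0
\]
in probability, as $N\to\infty$ and then $\ell\to\infty$. The case $h=1$, $s=R_1$ lets us replace $\omega_\ell$ by $\omega$. The case $h=1$ for general $s$ then lets us replace $T_s$ by $t_s\omega$. We conclude that
\begin{equation}\label{mixs}
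\sup_{|h|\le1}\big\|A_sh-t_s\la\omega h\ra\omega\big\|=\op(\rho^s).
\end{equation}

It remains to find $t_s$. Let $r,s\to\infty$ be $O(\log N)$. By \eqref{mixs}, the function
\[
\rho^{-r-s}\big(T_r\cdot ST_s-t_rt_s\,\omega\cdot S\omega\big)
\]
tends to $0$ in probability at a uniform stub. By \eqref{ui}, both of its terms are uniformly integrable on the event where $t_r/\rho^r$, $t_s/\rho^s$ and $\rho^{R_1}/t_{R_1}$ are bounded, and these three variables are tight. So its norm is $\op(1)$. Also $\la\omega\cdot S\omega\ra=\gamma+\op(1)$, by \eqref{cat} and \eqref{pin}. Using \eqref{cat} once more,
\begin{equation}\label{mult}
t_{r+s}=\gamma\,t_rt_s+\op(\rho^{r+s}).
\end{equation}
For $r+s\le R_0$, \eqref{pin} turns this into $\tau_{r+s}=(1+o(1))\gamma\tau_r\tau_s$. Apply Lemma \ref{add} to $f(s)=\log(\gamma\tau_s)$, with any $\ell\to\infty$ such that $\ell\le R_1$. As $f(R_1)=R_1\log\rho$, we get $\gamma\tau_s=(1+o(1))\rho^s$ whenever $s\to\infty$ and $s\le R_0$. A larger $s=O(\log N)$ is a sum of boundedly many numbers in $[R_1,R_0]$. So \eqref{mult} gives, in all cases,
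\begin{equation}\label{ts}
t_s=(1+\op(1))\rho^s/\gamma .
\end{equation}

Finally, $\sum_{x\text{ at }u}A_{s-1}(\sigma x,y)-U_s(u,y)$ counts the cases in which $u$ is a hub or lies on the segment. Its sum over $u$ and $y$ has expectation $o(N\rho^s)$, by Lemmas \ref{pat} and \ref{cyc}. Sum \eqref{mixs}, with $s-1$ in place of $s$, over the partners of the stubs at $u$. With \eqref{ts}, this gives \eqref{mix}. \qed

\subsection{Proof of Proposition \ref{P3}}

Let $o$ be a uniform node. By the local facts, we may pass to a subsequence along which $\rho$ and $\kappa$ converge, and the neighborhood of $o$ converges in law to a locally finite tree $\cal T$. Write ${\cal Z}_s$ for its generation sizes, and keep the names $\rho,\kappa$ for the limits.

By Corollary \ref{sph}, $Z_s(o)/(\kappa\rho^s)-V_o\to0$ in probability as $N\to\infty$ and then $s\to\infty$. So ${\cal Z}_s/(\kappa\rho^s)$ converges in probability to some $\cal W$, and the neighborhood of $o$ together with $V_o$ converges in law to $({\cal T},{\cal W})$. It suffices to show that the event $D=\{|{\cal T}|=\infty,\ {\cal W}=0\}$ has probability zero.

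Fix $\alpha>0$. By \eqref{pin}, and \eqref{ui} with $r=0$, there is $b>0$ with the following property. For every fixed $s$, with probability at least $1-\alpha-o(1)$, at least $bL$ stubs $y$ have $T_s(y)\ge b\rho^s$.

Let $E$ be an event that depends on the shape of the ball of radius $\ell$ around $o$, and implies $Z_\ell(o)>0$. On $E$, let $x$ be the first stub, in a fixed order, that leads from distance $\ell-1$ to distance $\ell$. Switch $x$ onto a uniform stub $y$. Whp the balls of radius $\ell+s+1$ around $o$ and $y$ are disjoint trees. In that case the switching preserves both $E$ and the choice of $x$, and afterwards $Z_{\ell+s}(o)\ge T_s(y)$. For given $o$, each configuration arises in this way from at most $L-1$ pairs $(\sigma,y)$. Hence
\[
\prob\big(E,\ Z_{\ell+s}(o)\ge b\rho^s\big)\ge\frac b{2K}\big(\prob(E)-\alpha\big)-o(1).
\]
Letting $N\to\infty$ and then $s\to\infty$, we find in the limiting tree that
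\[
\prob(E,\ {\cal W}>0)\ge\frac b{2K}\big(\prob(E)-\alpha\big).
\]
The event $D$ can be approximated in probability by such events $E$, as $\ell\to\infty$. In the limit the left side is $\prob(D,{\cal W}>0)=0$, so $\prob(D)\le\alpha$. Since $\alpha$ is arbitrary, $\prob(D)=0$. \qed

\begin{thebibliography}{99}
\bibitem{AFH} M. Ab\'ert, M. Fr\c{a}czyk and B. Hayes. Growth dichotomy for unimodular random rooted trees. arXiv:2312.04611.
\bibitem{AC} L. Addario-Berry and G. Crudele. Universal diameter bounds for random graphs with given degrees. arXiv:2507.10759.
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982).
\bibitem{AHL} N. Alon, S. Hoory and N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18 (2002), 53--57.
\bibitem{BR} A. D. Barbour and G. Reinert. The shortest distance in random multi-type intersection graphs. \emph{Random Structures Algorithms} 39 (2011).
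\bibitem{BB} F. Bencs and M. Borb\'enyi. Local weak limits of the random-cluster model. arXiv:2612.19376.
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007).
\bibitem{BK} R. M. Burton and M. Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989).
\bibitem{Chen} L. H. Y. Chen. Poisson approximation for dependent trials. \emph{Ann. Probab.} 3 (1975).
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{Theory of Cryptography Conference} (2006).
\bibitem{EHH} H. van den Esker, R. van der Hofstad and G. Hooghiemstra. Universality for the distance in finite variance random graphs. \emph{J. Stat. Phys.} 133 (2008). Extended version: arXiv:math/0605414.
\bibitem{Hof} R. van der Hofstad. The giant in random graphs is almost local. arXiv:2103.11733.
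\bibitem{HHV} R. van der Hofstad, G. Hooghiemstra and P. Van Mieghem. Distances in random graphs with finite variance degrees. \emph{Random Structures Algorithms} 27 (2005).
\bibitem{HZ} R. van der Hofstad and H. Zhu. Logarithmic typical distances in preferential attachment models. arXiv:2502.07961.
\bibitem{Hy} D. H. Hyers. On the stability of the linear functional equation. \emph{Proc. Nat. Acad. Sci. USA} 27 (1941).
\bibitem{JR} S. Janson and A. Ruci\'nski. The deletion method for upper tail estimates. \emph{Combinatorica} 24 (2004).
\bibitem{Mai} N. Maitra. Multipartite random graphs with given degrees: local limit, revisiting the giant, distances. arXiv:2607.16911.
\bibitem{McK} B. D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. \emph{Ars Combin.} 19A (1985).
\bibitem{NS} C. M. Newman and L. S. Schulman. Infinite clusters in percolation models. \emph{J. Stat. Phys.} 26 (1981).
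\bibitem{NSW} M. E. J. Newman, S. H. Strogatz and D. J. Watts. Random graphs with arbitrary degree distributions and their applications. \emph{Phys. Rev. E} 64 (2001), 026118.
\bibitem{NZ} X. X. Nguyen and H. Zessin. Integral and differential characterizations of the Gibbs process. \emph{Math. Nachr.} 88 (1979).
\end{thebibliography}

\end{document}
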